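\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\O{{\mathcal O}}
\def\R{\mathbb R}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\t{\tau}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}

\title{A short proof of the classification\\ of spherical unipotent conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Costantini's classification of the spherical unipotent
classes of a simple algebraic group in bad characteristic, and of his theorem that
involutions have spherical fixed point subgroups in characteristic 2. The proof
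works in every characteristic. It uses neither the classification of unipotent
classes nor that of involutions.
\end{abstract}

\section{Introduction}

Consider a simple algebraic group $G$, defined over an algebraically closed field
$k$ of characteristic $p\geq 0$. A conjugacy class of $G$ is {\it spherical} when
it contains a dense orbit of a Borel subgroup. Our purpose is to find the spherical
unipotent classes directly from the structure theory of reductive groups.

In characteristic zero the answer is due to Panyushev \cite{Pa94,Pa99}, who worked
in the Lie algebra: the spherical nilpotent orbits are those of the sums of root
vectors attached to pairwise orthogonal simple roots. His first argument used the
list of orbits of height 3, which he later avoided by means of invariant theory
\cite{Pa03}. Fowler and R\"ohrle \cite{FR} obtained the same answer in good
characteristic, with the help of a computer for the exceptional groups. Arbitrary
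spherical classes were classified through the Bruhat decomposition by Cantarini,
Carnovale and Costantini \cite{CCC} over $\mathbb C$, and by Carnovale \cite{Car}
in good odd characteristic.

Bad characteristic was settled by Costantini \cite{Cos12}. For $p=2$ he showed
that the class of a unipotent element $u$ is spherical exactly when $u^2=1$. For
odd $p$ he found Panyushev's list again, with one more class in type $G_2$ when
$p=3$. He also extended to $p=2$ the theorem of Vust \cite{Vust} and Springer
\cite{Sp85} that the fixed points of an involutory automorphism form a spherical
subgroup. His proofs go type by type. They rely on the lists of unipotent classes
and of involutions, on dimensions and closure relations \cite{AS,LLS,Spa}, and on
the results in good characteristic. The later classification of all spherical
classes \cite{Cos16} builds on them.

Here these results are obtained from three short arguments. First, a dimension
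count shows that a spherical unipotent element is central in a maximal unipotent
subgroup of a Levi subgroup. This produces the list of candidates, extra classes
included, and gives $u^2=1$ when $p=2$. Secondly, a calculation with scalar
products of roots shows that pairwise orthogonal simple roots give a spherical
class. Thirdly, a generic conjugate of an involution, inner or outer, can be moved
by a Borel subgroup into the normalizer of a maximal torus, and sphericity follows.
Apart from textbook material, the only result we quote is that a spherical variety
has finitely many Borel orbits.

Several of the ideas have precedents. The role of the smallest Levi subgroup
meeting the class is known in good characteristic \cite{Pa99}, \cite[\S4]{FR}. The
passage to a Levi subgroup by projection, and a dimension count for regular
classes, are in \cite[\S3]{Cos16}. In the second argument, the grading, the
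reduction to a Levi subgroup and the splitting of the part of degree 3 into planes
follow Panyushev \cite{Pa94,Pa99,Pa03}; we obtain the splitting from the root
system, which frees it from the characteristic. Lemma \ref{folding} is an instance
of Richardson's tangent space method \cite{Ri}. The parabolic subgroup in the third
argument is a minimal split one in the sense of \cite{Vust}, and the description of
the generic Bruhat cell goes back to \cite[\S3]{Sp85} (see also \cite{CLT}). Close
in spirit is the work of Uzawa \cite{Uz}, who used buildings to carry the theory of
restricted roots over to characteristic 2.

Section \ref{prelim} fixes the notation. Section \ref{class} contains the
classification (Theorem \ref{main}). Section \ref{symm}, which does not depend on
Section \ref{class}, treats involutions (Theorem \ref{involutions}).

\section{Preliminaries}\label{prelim}

In this section $G$ is connected and reductive. All subgroups are taken with their
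reduced structure. We fix a Borel subgroup $B=TU$, with maximal torus $T$ and
unipotent radical $U$. We write $\Phi\supset\Phi^+\supset\Delta$ for the roots,
positive roots and simple roots, $W$ for the Weyl group, and $(\ ,\ )$ for a
$W$-invariant scalar product on $\R\Phi$. A root $\a$ has root subgroup
$X_\a=\{x_\a(\xi)\mid \xi\in k\}$, coroot $z\mapsto h_\a(z)$ and reflection $s_\a$.
A representative of $w\in W$ is denoted by $\dot w$. For $J\subseteq\Delta$, the
symbols $\Phi_J$, $W_J$, $P_J$, $L_J$ stand for the corresponding root system, Weyl
group, standard parabolic subgroup and Levi subgroup. We put $B_J=B\cap L_J$ and
$U_J=U\cap L_J$. Finally, $g.x=gxg^{-1}$, $C_H(x)$ is the centralizer of $x$ in
$H$, and $C(x)=C_G(x)$.

Besides the Bruhat decomposition and the commutator formula, we need the following
standard facts.

\begin{itemize}
\item[(F1)] A closed subgroup of $U$ normalized by $T$ is the product of the root
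subgroups it contains \cite[28.1]{Hu}.
\item[(F2)] If the roots $\b_1,\ldots,\b_r$ are linearly independent, the elements
$x_{\b_1}(\xi_1)\cdots x_{\b_r}(\xi_r)$ with all $\xi_i\neq0$ form one $T$-orbit,
because $(\b_1,\ldots,\b_r):T\to(k^*)^r$ is onto.
\item[(F3)] Let $\Phi$ be of type $B_2$ or $G_2$, with bond of multiplicity $m=2$
or $3$, highest root $\b$ and highest short root $\g$. Then $X_\b$ is central in
$U$, and $X_\g$ is central in $U$ if and only if $p=m$. Indeed, for
$\a\in\Phi^+\setminus\{\g\}$ the commutator $[x_\a(\xi),x_\g(\eta)]$ equals
$x_{\a+\g}(\pm m\xi\eta)$ if $\a$ is short, and $1$ if $\a$ is long.
\end{itemize}

An irreducible $G$-variety is {\it spherical} if it has a dense $B$-orbit, and a
closed subgroup $H$ is {\it spherical} if $G/H$ is. A bijective equivariant
morphism preserves the dimensions of orbits. Hence a conjugacy class is spherical
if and only if the centralizer of one of its elements is, and the sphericity of a
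unipotent class is not affected by central isogenies.

The next theorem is due to Brion and Vinberg when $p=0$, and to Knop
\cite[Corollary 2.6]{Knop} in general.

\begin{theorem}\label{finite}
A spherical $G$-variety has finitely many $B$-orbits. In particular, each
$G$-orbit in it is spherical.
\end{theorem}

\section{The classification}\label{class}

In this section $G$ is simple and $p$ is arbitrary.

\begin{definition}
A subset $J\subseteq\Delta$ is {\it admissible} if each connected component of its
diagram is either one node, or two nodes joined by a bond of multiplicity $p$. For
such a $J$ let $\Sigma_J$ be the set of dominant roots of $\Phi_J$, and put
$$
u_J=\prod_{\b\in\Sigma_J}x_\b(1).
$$
\end{definition}

Thus $\Sigma_J$ consists of the isolated nodes of $J$ together with the highest
root and the highest short root of the component of rank two, if there is one. It
is a basis of $\R J$. By (F3) the factors of $u_J$ are central in $U_J$, and by
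(F2) the class of $u_J$ does not depend on the parametrization of the root
subgroups. A component of rank two can occur only in types $B_n$, $C_n$, $F_4$ with
$p=2$ and in type $G_2$ with $p=3$. In all other cases an admissible set is just a
set of pairwise orthogonal simple roots.

Our plan is to show that every spherical unipotent class contains some $u_J$, and
then that every $u_J$ has a spherical class.

\subsection{The candidates}

\begin{proposition}\label{necessary}
Every spherical unipotent class contains $u_J$ for some admissible $J$.
\end{proposition}

\begin{proof}
Let $u$ be in the class, and let $S$ be a maximal torus of $C(u)$. Then $L=C_G(S)$
is a Levi subgroup containing $u$. After conjugation we may assume that $L=L_J$ for
some $J\subseteq\Delta$, so that $S\leq Z(L)\leq T$.

The projection $P_J\to L$ is the identity on $L$ and maps $B$ onto $B_J$. Hence two
elements of $L$ which are conjugate under $B$ are conjugate under $B_J$. By Theorem
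\ref{finite}, $B_J$ has finitely many orbits on $L.u$, so it has a dense one. As
$S$ acts trivially on $L.u$,
$$
\dim L-\dim C_L(u)\leq \dim B_J-\dim S .
$$
The group $C_L(u)^\circ$ has $S$ as a central maximal torus, so it is $S\times R$
with $R$ connected and unipotent. The inequality now reads
$$
\dim R\geq \dim L-\dim B_J=\dim U_J .
$$
Therefore $R$ is conjugate to $U_J$ in $L$. Conjugation in $L$ does not change $S$,
so we may assume that $R=U_J$. Then $u$ centralizes $U_J$. It is a unipotent
element of $N_L(U_J)=B_J$, so it lies in $Z(U_J)$. By (F1),
\begin{equation}\label{central}
u=\prod_{\b\in\Sigma}x_\b(\xi_\b),\qquad\text{where $\xi_\b\neq0$ and
$X_\b\leq Z(U_J)$ for all $\b\in\Sigma$.}
\end{equation}

It remains to identify $J$ and $\Sigma$. The subtorus
$(\bigcap_{\b\in\Sigma}\ker\b)^\circ$ of $T$ contains $S$ and centralizes $u$, so
it equals $S$. Every root of $\Phi_J$ is trivial on $S$, hence $\Sigma$ spans
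$\R J$. Moreover each $\b\in\Sigma$ is dominant for $\Phi_J$, since it is the
weight of a $U_J$-fixed vector in $\Lie L$. An irreducible root system has exactly
one dominant root of each length. So each component of $\Phi_J$ is of type $A_1$,
$B_2$ or $G_2$, and $\Sigma$ contains all its dominant roots. By (F3) and
\eqref{central}, type $B_2$ forces $p=2$ and type $G_2$ forces $p=3$. Thus $J$ is
admissible and $\Sigma=\Sigma_J$. By (F2), $u$ is conjugate to $u_J$.
\end{proof}

\subsection{Orthogonal simple roots}

\begin{proposition}\label{laced}
Suppose that all roots have the same length, and let $J$ be a set of pairwise
orthogonal simple roots. Then the class of $u_J$ is spherical.
\end{proposition}

\begin{proof}
Put $u=u_J$ and $J=\{\a_1,\ldots,\a_r\}$, and normalize the roots so that
$(\g,\g)=2$. For roots $\g\neq\pm\d$ we have $(\g,\d)\in\{0,\pm1\}$. The groups
$X_\g$ and $X_\d$ then commute unless $(\g,\d)=-1$, in which case
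$[x_\g(\xi),x_\d(\eta)]=x_{\g+\d}(\pm\xi\eta)$. Since $J$ is part of a basis of
the root lattice,
\begin{equation}\label{lattice}
\mathbb Z\Phi\cap\R J=\mathbb ZJ .
\end{equation}
In particular, the only roots in $\R J$ are the $\pm\a_i$. For any other root $\g$
we have
$$
\g=\tfrac12\sum_i(\g,\a_i)\a_i+\e_\g,\qquad
2=\tfrac12\sum_i(\g,\a_i)^2+(\e_\g,\e_\g),
$$
with $\e_\g\neq0$ orthogonal to $J$. Hence at most three of the numbers
$(\g,\a_i)$ are non-zero.

Define the {\it degree} of a root $\g$ to be $\sum_i(\g,\a_i)$. By the above, it is
at most 3. If $\g\notin J$ has degree $d=2$ or $3$, then exactly $d$ of the
$(\g,\a_i)$ are equal to 1 and the others vanish. Let $P$ be the parabolic subgroup
containing $T$ whose roots are those of degree $\geq0$, and $L$ its Levi subgroup
given by the roots of degree 0. For $d=2,3$ let $A_d$ be the product of the root
subgroups of degree $d$. Then $A=A_2\times A_3$ is an abelian normal subgroup of
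$P$, both factors are normalized by $L$, and $u\in A_2$.

Extend $\a_1,\ldots,\a_r$ to a basis of $\R\Phi$, and order $\R\Phi$
lexicographically by the scalar products with this basis. The roots of degree 0
which are positive for this order define a Borel subgroup $B_L\geq T$ of $L$. We
show that $B_L$ has a dense orbit on $A$.

\smallskip
{\it The orbit $B_L.u$ is dense in $A_2$.} Let $\g\notin J$ have degree 2, say
$(\g,\a_i)=(\g,\a_j)=1$ with $i<j$. The root $\d=\g-\a_j$ has scalar product 1 with
$\a_i$, $-1$ with $\a_j$, and 0 with the rest of $J$. So $X_\d\leq B_L$ and
$x_\d(\xi).u=u\,x_\g(\pm\xi)$. Together with (F2), this shows that the tangent
space of $B_L.u$ at $u$ contains every root direction of $A_2$. An orbit is smooth,
so $\dim B_L.u=\dim A_2$.

\smallskip
{\it The group $C_{B_L}(u)$ has a dense orbit on $A_3$.} Let $\g$ have degree 3, so
that $(\e_\g,\e_\g)=\frac12$. Then
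$$
\g'=-s_{\a_1}\cdots s_{\a_r}\g=\g-2\e_\g
$$
is another root of degree 3, with $\e_{\g'}=-\e_\g$. In this way the roots of
degree 3 fall into pairs $\{\g,\g'\}$. Since $(\g,\g')=1$, the vector
$\d=\g-\g'=2\e_\g$ is a root, and it is orthogonal to $J$. Exchanging $\g$ and
$\g'$ if necessary, we assume that $X_\d\leq B_L$.

We claim that $\d$ is orthogonal to every root $\mu\neq\g,\g'$ of degree 3. The
number $(\d,\mu)=2(\e_\g,\e_\mu)$ is an integer. If it is non-zero, the
Cauchy--Schwarz inequality gives $\e_\mu=\e_\g$ or $\e_\mu=\e_{\g'}$. Then $\mu-\g$
or $\mu-\g'$ is a combination of the $\a_i$ with coefficients in
$\{0,\pm\frac12\}$, and is zero by \eqref{lattice}. This proves the claim.

Consequently the elements $h_\d(z)x_\d(\xi)$ of $B_L$ centralize $u$ and the root
subgroups of all the other pairs, while
$$
h_\d(z)x_\d(\xi).x_{\g'}(1)=x_{\g'}(z^{-1})\,x_\g(\pm z\xi)
$$
runs through a dense subset of $X_{\g'}X_\g$. So the product $v$ of the elements
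$x_{\g'}(1)$, one for each pair, has a dense $C_{B_L}(u)$-orbit in $A_3$.

\smallskip
It follows that the closure of $B_L.(uv)$ contains $uA_3$, hence $(B_L.u)A_3$,
hence $A$. Let $Q^-$ be generated by the root subgroups of negative degree. Then
$Q^-B_L$ is a Borel subgroup of $G$, and the closure of its orbit through $uv$
contains $Q^-.A=(Q^-P).A$. As $Q^-P$ is dense in $G$, this closure is
$\overline{G.A}$. Thus $\overline{G.A}$ is a spherical variety containing $u$, and
Theorem \ref{finite} applies.
\end{proof}

To pass to the other types we use graph automorphisms. Let $G$ be simply connected
of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$, and let $\t$ be its standard graph
automorphism of order $2$, $2$, $2$ or $3$ respectively. We recall the following
from \cite[\S8]{St68}, \cite[\S11]{St67}. The fixed point group $G^\t$ is simple of
type $B_n$, $C_n$, $F_4$ or $G_2$, with Borel subgroup $B^\t$. Its simple roots
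correspond to the $\t$-orbits $O\subseteq\Delta$. Each $O$ consists of pairwise
orthogonal roots, and the corresponding root elements are
$\prod_{\a\in O}x_\a(\xi)$. Two simple roots of $G^\t$ are orthogonal exactly when
no bond joins their orbits.

\begin{lemma}\label{folding}
In this situation, assume that $p$ is different from the order of $\t$. If
$u\in G^\t$ has a spherical class in $G$, then it has a spherical class in $G^\t$.
\end{lemma}

\begin{proof}
By Theorem \ref{finite}, it is enough to show that $B.y\cap G^\t$ is a finite union
of $B^\t$-orbits for each $y\in G^\t$. This set is in $B^\t$-equivariant bijection
with $Y^\t$, where $Y=B/C_B(y)$. For $z\in Y^\t$, the differential
$\Lie B\to T_zY$ of the orbit map is surjective and commutes with $\t$. The order
of $\t$ is invertible in $k$, so $(\Lie B)^\t=\Lie B^\t$ \cite[5.4.4]{Sp98}, and
this space maps onto $(T_zY)^\t\supseteq T_z(Y^\t)$. Hence every $B^\t$-orbit is
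open in $Y^\t$, and there are only finitely many.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{main}
Let $G$ be a simple algebraic group in any characteristic $p$. A unipotent class of
$G$ is spherical if and only if it contains $u_J$ for some admissible $J$. If
$p=2$, this happens if and only if its elements satisfy $u^2=1$.
\end{theorem}

\begin{proof}
By Proposition \ref{necessary}, a spherical unipotent class contains some $u_J$.

Let $p=2$. Then $u_J^2=1$, since $u_J$ is a product of commuting root elements. If
$u^2=1$, then $C(u)$ is spherical by Theorem \ref{involutions} below, applied to
conjugation by $u$. So the three conditions are equivalent.

Let $p=3$ and let $G$ be of type $G_2$. Roots of equal length are $W$-conjugate, so
by (F3) each $u_J$ has a conjugate in $Z(U)$. The centralizer of this conjugate
contains $U$, and is spherical because $B\dot w_0U$ is dense in $G$, where $w_0$ is
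the longest element of $W$.

In the remaining cases $J$ consists of pairwise orthogonal roots. If there is only
one root length, we apply Proposition \ref{laced}. Otherwise we may assume that
$G=\tilde G^\t$, with $\tilde G$ and $\t$ as in Lemma \ref{folding}. Then
$u_J=u_{\tilde J}$, where the union $\tilde J$ of the $\t$-orbits corresponding to
$J$ is a set of pairwise orthogonal simple roots of $\tilde G$. Proposition
\ref{laced} and Lemma \ref{folding} finish the proof.
\end{proof}

\begin{remark}
The elements $u_J$ and $u_K$ are conjugate if and only if $J$ and $K$ are
$W$-conjugate. The ``if'' part follows from (F2). For the converse, suppose that
$v_1nv_2$ centralizes $u_J$, where $v_1,v_2\in U_J$ and $n\in N_{L_J}(T)$. Then $n$
centralizes $u_J$, so its image in $W_J$ permutes $\Sigma_J$. These roots are
dominant and span $\R J$, so the image is trivial. Hence
$C_{L_J}(u_J)^\circ=Z(L_J)^\circ U_J$, and $Z(L_J)^\circ$ is a maximal torus of
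$C(u_J)$. The class of $u_J$ therefore determines $L_J$ up to conjugacy.

In particular, a spherical class has a representative
$x_{\a_1}(1)\cdots x_{\a_r}(1)$ with pairwise orthogonal simple roots $\a_i$
exactly when its set $J$ has no component of rank two.
\end{remark}

For the exceptional groups, the class of such a representative is customarily named
after the type of $L_J$. With the names used in \cite{Cos12}, Theorem \ref{main}
gives the following non-trivial classes.
$$
\begin{array}{|c||l|l|}
\hline
G & \text{$J$ pairwise orthogonal} & \text{$J$ of type $B_2$ or $G_2$}\\
\hline\hline
E_6 & A_1,\ 2A_1,\ 3A_1 & \\
E_7 & A_1,\ 2A_1,\ (3A_1)',\ (3A_1)'',\ 4A_1 & \\
E_8 & A_1,\ 2A_1,\ 3A_1,\ 4A_1 & \\
F_4 & A_1,\ \tilde A_1,\ A_1\tilde A_1 & \tilde A_1^{(2)}\quad(p=2)\\
G_2 & A_1,\ \tilde A_1 & \tilde A_1^{(3)}\quad(p=3)\\
\hline
\end{array}
$$

\section{Symmetric homogeneous spaces}\label{symm}

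Now $G$ is any connected reductive group, $p$ is arbitrary, and $\s$ is an
automorphism of $G$ with $\s^2=1$. We regard $\s$ as an element of order 2 of
$\Gamma=G\rtimes\mathbb Z/2\mathbb Z$, and put $\O=G.\s$. The stabilizer of $\s$
in $G$ is the fixed point subgroup $G^\s$.

Some element of the coset $G\s$ normalizes both $B$ and $T$. Hence the Bruhat
decomposition extends to
$$
\Gamma=\bigsqcup_{w\in\widetilde W}BwB,\qquad \widetilde W=N_\Gamma(T)/T .
$$
Let $\ell(w)$ be the number of positive roots which $w$ makes negative. As in $G$,
we have $\dim BwB=\dim B+\ell(w)$, and $BwB\cdot Bw'B=Bww'B$ whenever
$\ell(ww')=\ell(w)+\ell(w')$.

Since $\O$ is irreducible, there is a unique $w\in\widetilde W$ for which
$\O\cap BwB$ is open and dense in $\O$. We fix this $w$. From
$\O\subseteq\overline{BwB}$ we get
\begin{equation}\label{max}
\O\cap Bw'B=\varnothing\qquad\text{whenever }\ell(w')>\ell(w).
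\end{equation}
Also $w^2=1$, since each element of $\O$ is its own inverse.

\begin{lemma}\label{torus}
Every $B$-orbit in $\O\cap BwB$ meets $\dot wT$.
\end{lemma}

\begin{proof}
Put $J=\{\a\in\Delta\mid w\a>0\}$. Suppose that $w\a\neq\a$ for some $\a\in J$.
Then both $w\a$ and $(ws_\a)^{-1}\a=s_\a w\a$ are positive, so
$\ell(s_\a ws_\a)=\ell(w)+2$. Conjugation by $\dot s_\a$ therefore maps $BwB$ into
$Bs_\a ws_\a B$, contrary to \eqref{max}. Thus $w$ fixes $\Phi_J$ pointwise. It
maps each simple root outside $J$ to a negative root outside $\Phi_J$, and hence
does the same to every root in $\Phi^+\setminus\Phi_J$. So $\dot w$ normalizes
$L=L_J$ and $B_J$, and exchanges the unipotent radical $Q$ of $P_J$ with the
opposite radical $Q^-$.

A $B$-orbit in $\O\cap BwB$ contains an element $x$ of $\dot wB$. Write $x=nv$ with
$n\in\dot wB_J$ and $v\in Q$. Then
$$
1=x^2=n^2\cdot(n^{-1}vn)\cdot v,\qquad n^2\in L,\quad n^{-1}vn\in Q^- .
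$$
Since $LQ^-\cap Q=1$, we get $v=1$, that is, $x\in\dot wB_J$.

Let $g\in L$. Then $g.x$ lies in $\dot wL$, so it lies in
$\dot wB_J\dot yB_J\subseteq BwyB$ for some $y\in W_J$. The description of $w$
shows that $\ell(wy)=\ell(w)+\ell(y)$, so $y=1$ by \eqref{max}. Hence $g.x$ lies in
$\dot wB_J$ and normalizes $B_J$. As $g$ is arbitrary, $x$ normalizes every Borel
subgroup of $L$. Two of these intersect in $T$, so
$x\in N_\Gamma(T)\cap BwB=\dot wT$.
\end{proof}

\begin{theorem}\label{involutions}
Let $G$ be a connected reductive group in any characteristic, and let $\s$ be an
automorphism of $G$ with $\s^2=1$. Then $G^\s$ is a spherical subgroup of $G$.
\end{theorem}

\begin{proof}
By Lemma \ref{torus} there is an element $x\in\O\cap\dot wT$. Put
$D=\{t\in T\mid xtx^{-1}=t^{-1}\}$. The elements of $\dot wT=Tx$ whose square is 1
form the set $Dx$, and
$$
t.(dx)=t^2dx\qquad(t,d\in D).
$$
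The subgroup of squares of $D$ contains the torus $D^\circ$, so it has finite
index. Thus $\O\cap\dot wT$ meets only finitely many $T$-orbits. By Lemma
\ref{torus}, the dense subset $\O\cap BwB$ of $\O$ is a finite union of $B$-orbits,
and one of them is dense.
\end{proof}

\begin{remark}
In \cite{Cos12}, sphericity is established by checking the formula
$\dim\O=\ell(w)+\rk(1-w)$ for each class. We have not needed this formula, and we
do not rederive it for unipotent classes in odd characteristic. For involutions,
and so for all spherical unipotent classes when $p=2$, it follows from the proof
above. Let $x\in\dot wT$ lie in the dense $B$-orbit. For $g\in L$ the commutator
$[x,g]\in L$ normalizes every Borel subgroup of $L$, so it lies in $T$. Since $x$
normalizes $U_J$, it therefore centralizes $U_J$. As
$C_B(x)\leq B\cap xBx^{-1}=B_J$, we obtain $C_B(x)=C_T(x)U_J$, which has
codimension $\ell(w)+\rk(1-w)$ in $B$. Here the rank is taken on the character
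group of $T$.
\end{remark}

\end{document}
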